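\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{S^{n-1}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title{Geodesics in manifolds that contain a Euclidean net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a complete $n$-dimensional Riemannian manifold that contains an isometric copy of a net of $\R^n$, we ask how much Euclidean geometry the manifold inherits. Eilat and Klartag showed that it is flat if $n=2$ and raised the question in higher dimensions. That question is not settled here.

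In every dimension, with no assumption on curvature or volume, we show that a geodesic of length $t$ deviates from a straight line by $O(\log t)$, improving the bound $O(\sqrt t)$ that follows from earlier work. We prove that Busemann functions are of Zygmund class as functions of the direction, and that the manifolds in question form a precompact class in the pointed Gromov--Hausdorff topology.

For lattices, we show that the geodesics in almost every direction stay within bounded distance of straight lines, and that a continuous map straightens them exactly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Statement of the problem}
A {\em $\delta$-net} is a discrete set $X\subset\R^n$, $n\ge2$, such that every point of $\R^n$ lies within distance $\delta$ of $X$. Let $M$ be a complete connected Riemannian manifold of the same dimension $n$, with distance $d$. We assume throughout that $X$ is embedded in $M$ so that
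\begin{equation}\label{iso}
d(p,q)=|p-q|\quad\text{for all }p,q\in X.
\end{equation}
The {\em rigidity problem for nets} asks whether $M$ must then be isometric to $\R^n$. It is a relative of the boundary rigidity problem \cite{M,PU}, with distances given on a discrete set instead of a boundary, and a nonperiodic relative of the theorem of Burago and Ivanov on tori without conjugate points \cite{BI1}.

The problem is due to Eilat and Klartag \cite{EK}. They solved it for $n=2$, using the area growth theorem of Bangert and Emmerich \cite{BE}. For all $n$ they showed that every geodesic through a point of $X$ is minimizing, so that $M$ is diffeomorphic to $\R^n$. Eilat \cite{E} then proved that $X$ is also a net in $M$ and that all geodesics of $M$ are minimizing. As noted in \cite{EK}, rigidity fails for Finsler metrics, by a construction of \cite{BI2}.

For $x\in M$, let $\Phi(x)\in X\subset\R^n$ be a point of $X$ nearest to $x$. By Eilat's theorem, $\Phi$ changes distances by a bounded amount. Pythagoras' theorem then shows that $\Phi$ takes a geodesic of length $t$ into an $O(\sqrt t)$-neighborhood of a segment. This argument is blind to everything below the scale $\delta$. It does not bound, for instance, the number of disjoint balls of radius $\delta/10$ in a ball of radius $\delta$. The difficulty is that nothing is known about the curvature of $M$, which could grow arbitrarily fast at infinity.

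\subsection{Description of the results}
We do not prove that $M$ is flat. We obtain estimates at large and small scales whose constants depend on $n$ only. To our knowledge they are new for $n\ge3$.

In section~\ref{lines}, we recall the lines through points of $X$ and the Lipschitz extensions of linear functions from $X$ to $M$.

In section~\ref{degree}, we introduce the main tool. We interpolate between the rays coming from neighboring points of $X$ by broken rays, and apply a degree argument. It follows that, for a unit vector $v$, the function $p\mapsto v\cdot p$ has a unique $1$-Lipschitz extension $b_v$ to $M$, and that $v\mapsto b_v(x)$ satisfies a one-sided second order inequality. The use of degree is in the spirit of topological proofs that sets with unique nearest points are convex, cf.~\cite{Kl}.

In section~\ref{regularity}, we show that this inequality improves itself. The outcome is that on every spherical cap of radius $\varepsilon$, the function $v\mapsto b_v(x)$ is within $C\delta\varepsilon$ of a linear function (Theorem~\ref{zygmund}).

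In section~\ref{geometry}, we draw the geometric conclusions. Every unit speed geodesic $\gamma$ has a direction $v$ such that
$$
|\Phi(\gamma(t))-\Phi(\gamma(0))-tv|\le C\delta\log(2+|t|/\delta)
$$
(Theorem~\ref{straight}). Every ball of radius $\delta$ can be covered by $\exp(C(\delta/\varepsilon)^{n-1})$ balls of radius $\varepsilon\le\delta$ (Theorem~\ref{compact}). Thus \eqref{iso} can replace the Ricci curvature bound in Gromov's precompactness theorem.

Section~\ref{lattices} is devoted to lattices. For almost every $v$ we remove the logarithm, and construct a continuous map $M\to\R^n$ that fixes $X$ and takes the geodesics of direction $v$ isometrically onto straight lines (Theorem~\ref{label} and Corollary~\ref{ae}).

From now on we rescale so that $\delta=1$. Unless stated otherwise, $C$, $c$ and the constants in $O(\cdot)$ depend only on $n$. Geodesics have unit speed.

\section{Lines through points of the net}\label{lines}

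\subsection{Extensions of linear functions}
\begin{Definition}
Let $v\in\Sp$. A {\em $v$-function} is a $1$-Lipschitz function $B:M\to\R$ with $B(p)=v\cdot p$ for $p\in X$. A geodesic $\gamma:\R\to M$ is {\em calibrated} by $B$ if $B(\gamma(t))-B(\gamma(s))=t-s$ for all $s,t$. It is a {\em $v$-line} if it is calibrated by every $v$-function.
\end{Definition}

Calibrated geodesics are minimizing. By \eqref{iso}, the largest and the smallest $v$-functions are
$$
b_v^+(x)=\inf_{p\in X}\big(v\cdot p+d(p,x)\big),\qquad
b_v^-(x)=\sup_{p\in X}\big(v\cdot p-d(p,x)\big).
$$
We use the following published result.

\begin{Proposition}[{\cite[Section 3]{EK}}]\label{ek}
For $p\in X$ and $v\in\Sp$ there is a $v$-line $\gamma_{p,v}$ with $\gamma_{p,v}(0)=p$. The map $v\mapsto\dot\gamma_{p,v}(0)$ is continuous and maps $\Sp$ onto $S_pM$.
\end{Proposition}

In particular, $\exp_p$ is a diffeomorphism for $p\in X$. The next lemma is Eilat's. We prove it in Appendix~\ref{app} to record that the constant depends only on $n$.

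\begin{Lemma}[{\cite{E}}]\label{net}
$d(x,\Phi(x))\le C$ for all $x\in M$.
\end{Lemma}

Hence $d(x,y)=|\Phi(x)-\Phi(y)|+O(1)$, and $B(x)=v\cdot\Phi(x)+O(1)$ for every $v$-function $B$. If $\gamma$ is a $v$-line and $t\ge0$, the vector $z=\Phi(\gamma(t))-\Phi(\gamma(0))$ therefore satisfies $|z|\le t+C$ and $v\cdot z\ge t-C$. Expanding $|z-tv|^2$, we get
\begin{equation}\label{rough}
|\Phi(\gamma(t))-\Phi(\gamma(0))-tv|\le C\sqrt{1+t}.
\end{equation}
So a geodesic is a $v$-line for at most one $v$, and the map in Proposition~\ref{ek} is a homeomorphism.

\subsection{Directions and parallax}
For $p\in X$ and $x\ne p$, define $v_p(x)\in\Sp$ by
$$
x=\gamma_{p,v_p(x)}(d(p,x)).
$$
It depends continuously on $x$. By the definitions,
\begin{equation}\label{touch}
b_u^\pm(x)\le u\cdot p+d(p,x)\quad\text{for all }u\in\Sp,\ \text{with equality for }u=v_p(x).
\end{equation}
Applying \eqref{rough} to the lines from $p$ and from $q$ to $x$, we obtain
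\begin{equation}\label{par0}
|v_p(x)-v_q(x)|\le C\,\frac{|p-q|+\sqrt{d(p,x)}}{d(p,x)}
\quad\text{if }d(p,x)\ge |p-q|+1.
\end{equation}
For $T\ge4$, define the {\em parallax}
$$
P(T)=\sup\{|v_p(x)-v_q(x)|:\ p,q\in X,\ x\in M,\ |p-q|\le3,\ d(p,x)\ge T\}.
$$
This function is nonincreasing, and $P(T)\le CT^{-1/2}$ by \eqref{par0}. In section~\ref{regularity} we improve this to the Euclidean rate $C/T$.

\section{A degree argument}\label{degree}

\subsection{Broken rays}
\begin{Lemma}\label{chain}
Let $x\in M$ and $T\ge2$, and let $\Sigma$ be a finite simplicial complex of dimension at most $n-1$. Assign to each vertex $a$ a point $p_a\in X$ with $d(p_a,x)\ge T$, so that $|p_a-p_{a'}|\le T/(2n)$ for adjacent vertices. Then there is a continuous map $W:\Sigma\to\Sp$ with the following property.

For $y\in\Sigma$, let $p_0,\dots,p_k$ be the points assigned to the vertices of the smallest simplex containing $y$, suitably ordered, and put $v=W(y)$. Then there are points $x_0=x,x_1,\dots,x_k$ such that, with $w_i=v_{p_i}(x_i)$,
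\begin{equation}\label{ch1}
w_k=v,\qquad w_i=v_{p_i}(x_{i+1}),\quad d(p_i,x_{i+1})\ge T/2\quad(i<k),
\end{equation}
and for all $u\in\Sp$
\begin{equation}\label{ch2}
b_u^+(x)-b_v^-(x)\le (u-v)\cdot p_0+\sum_{i<k}(v-w_i)\cdot(p_i-p_{i+1}).
\end{equation}
\end{Lemma}

\begin{proof}
Order the vertices of $\Sigma$ once and for all. Let $\lambda_0,\dots,\lambda_k>0$ be the barycentric coordinates of $y$, and put
$$
s_i=\frac{\lambda_i}{\lambda_{i+1}+\dots+\lambda_k},\quad i<k.
$$
Obtain $x_{i+1}$ from $x_i$ by moving a distance $s_i$ directly away from $p_i$:
$$
x_{i+1}=\gamma_{p_i,w_i}(d(p_i,x_i)+s_i).
$$
Set $W(y)=w_k$. Using \eqref{touch} at $x_{i+1}$, for $p_{i+1}$ and for $p_i$, we get
\begin{equation}\label{step}
d(p_{i+1},x_{i+1})\ge b^+_{w_i}(x_{i+1})-w_i\cdot p_{i+1}
=d(p_i,x_i)+s_i+w_i\cdot(p_i-p_{i+1}).
\end{equation}
Inductively, $d(p_i,x_i)\ge T/2$. So the construction is well defined and \eqref{ch1} holds.

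Since $d(x,x_k)\le\sum s_i$, summing \eqref{step} gives
\begin{align*}
b_v^-(x)&\ge b_v^-(x_k)-\sum s_i=v\cdot p_k+d(p_k,x_k)-\sum s_i\\
&\ge v\cdot p_0+d(p_0,x)+\sum_{i<k}(w_i-v)\cdot(p_i-p_{i+1}).
\end{align*}
Together with $b_u^+(x)\le u\cdot p_0+d(p_0,x)$, this is \eqref{ch2}.

It remains to check continuity on a closed simplex. A vertex with $\lambda_i=0$ that precedes the last positive coordinate may be kept in the construction, because then $s_i=0$ and $x_{i+1}=x_i$. Let $j$ be the last index with $\lambda_j(y)>0$, and let $y'\to y$. The numbers $s_i$, $i<j$, are continuous at $y$, hence so are $x_j$ and $w_j$. If $y'$ has no positive coordinate after the $j$th, then $W(y')=w_j(y')$. Otherwise $s_j(y')\to\infty$. By \eqref{step}, all later distances then tend to infinity, and \eqref{par0} gives $|W(y')-w_j(y')|\to0$. In both cases $W(y')\to W(y)$.
\end{proof}

\subsection{A support inequality}
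\begin{Lemma}\label{support}
There is $T_0=T_0(n)\ge16$ such that for all $x\in M$, $v\in\Sp$ and $T\ge T_0$ there is $p\in X\setminus\{x\}$ with $|p-\Phi(x)|\le2T$, $|v_p(x)-v|\le CP(T/4)$, and
\begin{equation}\label{sup}
b_u^+(x)-b_v^-(x)\le(u-v)\cdot p+CP(T/4)\quad\text{for all }u\in\Sp.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Sigma$ be a triangulation of the Euclidean sphere $\{|y-\Phi(x)|=T\}$ by simplices of diameter at most $1$. For each vertex $a$ choose $p_a\in X$ with $|p_a-a|\le1$. Adjacent vertices give $|p_a-p_{a'}|\le3$. For large $T_0$, Lemma~\ref{chain} applies with $T/2$ in place of $T$, and \eqref{ch1} yields
\begin{equation}\label{wi}
|w_i-w_{i+1}|\le P(T/4).
\end{equation}
By \eqref{rough} and \eqref{wi},
$$
W(y)=\frac{\Phi(x)-y}{T}+O(T^{-1/2}).
$$
For large $T_0$, the map $W$ is thus homotopic to a homeomorphism, and so it is onto. Choose $y$ with $W(y)=v$ and take $p=p_0$. The claims follow from \eqref{ch2} and \eqref{wi}.
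\end{proof}

\begin{Corollary}\label{busemann}
For each $v$ there is only one $v$-function $b_v$. It is continuous in $v$, and $b_{-v}=-b_v$. Every geodesic of $M$ is a $v$-line for exactly one $v$, and
\begin{equation}\label{dist}
d(x,y)=\max_{v\in\Sp}|b_v(x)-b_v(y)|.
\end{equation}
\end{Corollary}

This recovers Eilat's theorem that all geodesics are minimizing.

\begin{proof}
Put $u=v$ in \eqref{sup} and let $T\to\infty$ to get $b_v^+=b_v^-$. The function $b_v^+(x)$ is upper semicontinuous in $v$ and $b_v^-(x)$ is lower semicontinuous, whence continuity. Uniqueness gives $b_{-v}=-b_v$.

Fix $x$. By Lemma~\ref{support}, each $v$ is a limit of directions $v_p(x)$. Passing to a limit of the corresponding lines, we find a $v$-line with $\gamma(0)=x$. It is unique, since the incoming half of one such line followed by the outgoing half of another is minimizing and so has no corner. Its velocity at $x$ is therefore a continuous odd map $\Sp\to S_xM$. This map is onto by the Borsuk--Ulam theorem. Formula \eqref{dist} follows.
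\end{proof}

\section{Regularity of Busemann functions}\label{regularity}

We study the functions
$$
h_x(v)=b_v(x)-v\cdot\Phi(x),\quad v\in\Sp.
$$
They are odd, and $|h_x|\le C$. We often use $1-u\cdot v=|u-v|^2/2$, and the fact that $a\cdot u=a\cdot(u-v)$ when $a\perp v$.

\subsection{Two elementary lemmas}
\begin{Lemma}\label{test}
Let $a\perp v$ and $0<Q\le T$. If $a\cdot u\le T|u-v|^2+Q$ for all $u\in\Sp$, then $|a|\le4\sqrt{TQ}$.
\end{Lemma}

\begin{proof}
If $a\ne0$, take $u=v\cos\varepsilon+(a/|a|)\sin\varepsilon$ with $\varepsilon=\sqrt{Q/T}$. Then $|a|\varepsilon/2\le2Q$.
\end{proof}

\begin{Lemma}\label{two}
Let $x\in M$, $v\in\Sp$, $0<Q\le T$ and $K\ge1$. Suppose that for each sign there is $p_\pm\in\R^n$ with $|p_\pm-\Phi(x)|\le2T$ and
$$
b_u(x)-b_{\pm v}(x)\le(u\mp v)\cdot p_\pm+KQ\quad\text{for all }u\in\Sp.
$$
Then there is $a\perp v$ such that
$$
|h_x(u)-h_x(v)-a\cdot u|\le CK\big(T|u-v|^2+Q\big)\quad\text{for all }u\in\Sp.
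$$
\end{Lemma}

\begin{proof}
Write $p_+-\Phi(x)=a-sv$ with $a\perp v$ and $|s|\le2T$. The hypothesis for $v$ gives
$$
h_x(u)-h_x(v)\le a\cdot u+T|u-v|^2+KQ.
$$
The hypothesis for $-v$, applied to $-u$, and the oddness of $h_x$ give some $a'\perp v$ with
$$
h_x(u)-h_x(v)\ge a'\cdot u-T|u-v|^2-KQ.
$$
Lemma~\ref{test} yields $|a'-a|\le CK\sqrt{TQ}$. It remains to use $\sqrt{TQ}\,|u-v|\le T|u-v|^2+Q$.
\end{proof}

\subsection{Self-improvement of the parallax}
\begin{Proposition}\label{main}
We have $P(T)\le C/T$. For all $x\in M$, $v\in\Sp$ and $T\ge1$ there is $a=a(x,v,T)\perp v$ with $|a|\le C\log(2T)$ and
\begin{equation}\label{Z}
|h_x(u)-h_x(v)-a\cdot u|\le C\big(T|u-v|^2+1/T\big)\quad\text{for all }u\in\Sp.
\end{equation}
\end{Proposition}

\begin{proof}
Put $Q(T)=P(T/4)+1/T$. This is nonincreasing and at most $3$. By Lemmas~\ref{support} and~\ref{two}, there is $C_1\ge1$ such that for all $x$, $v$ and $T\ge T_0$
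\begin{equation}\label{Z0}
|h_x(u)-h_x(v)-a\cdot u|\le C_1\big(T|u-v|^2+Q(T)\big)\quad\text{for all }u,
\end{equation}
with some $a\perp v$. Set $\theta=1/(8C_1)$.

Let $p,q\in X$ with $|p-q|\le3$, and let $r=d(p,x)$ be larger than a suitable constant. Put $v=v_p(x)$, $w=v_q(x)$, and $g(u)=b_u(x)-u\cdot p$. Write $\Phi(x)-p=z+Dv$ with $z\perp v$. Then $D=r+O(1)$, so we may assume $3r/4\le D\le 3r/2$. Apply \eqref{Z0} with $T=\theta r$ and set $A=a+z$. We obtain
\begin{equation}\label{g}
\Big|g(u)-g(v)-A\cdot u+\frac D2|u-v|^2\Big|\le\frac r8|u-v|^2+C_1Q(\theta r).
\end{equation}

By \eqref{touch}, $g$ attains its maximum at $v$. Hence $A\cdot u\le r|u-v|^2+C_1Q(\theta r)$, and Lemma~\ref{test} gives
$$
|A|\le C\sqrt{rQ(\theta r)}.
$$
Likewise, $g(u)+u\cdot(p-q)$ attains its maximum at $w$, so that $g(w)-g(v)\ge-3|w-v|$. Taking $u=w$ in \eqref{g}, we find
$$
\frac r4|w-v|^2\le(|A|+3)|w-v|+C_1Q(\theta r).
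$$
Since $rQ(\theta r)\ge1$, this implies $|w-v|\le C\sqrt{Q(\theta r)/r}$. Taking the supremum, we get $P(T)\le C\sqrt{Q(\theta T)/T}$ for large $T$.

In terms of $K(T)=TQ(T)$, we have shown that
$$
K(T)\le C_2\sqrt{K(\theta T/4)}+1\quad\text{for }T\ge T_1,
$$
where $T_1=T_1(n)\ge4T_0/\theta$. Choose $K_0\ge3T_1$ with $C_2\sqrt{K_0}+1\le K_0$. Then $K\le K_0$ on $[T_0,T_1]$, and by induction on $[T_0,(4/\theta)^jT_1]$ for every $j$. Thus $Q(T)\le C/T$. This proves the bound on $P$, and \eqref{Z} for $T\ge T_0$. For $T<T_0$, \eqref{Z} holds with $a=0$.

Finally, subtracting two instances of \eqref{Z} and using Lemma~\ref{test}, we get $|a(x,v,T)-a(x,v,T')|\le C$ for $T\le T'\le2T$. Summing over dyadic scales gives $|a|\le C\log(2T)$.
\end{proof}

\begin{Theorem}\label{zygmund}
For all $x\in M$, $v\in\Sp$ and $0<\varepsilon\le2$ there is $y\in\R^n$ with $|y-\Phi(x)|\le C\log(4/\varepsilon)$ such that
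$$
|b_u(x)-u\cdot y|\le C\varepsilon\quad\text{whenever }|u-v|\le\varepsilon.
$$
\end{Theorem}

\begin{proof}
Take $T=2/\varepsilon$ in \eqref{Z} and $y=\Phi(x)+h_x(v)v+a$. Then
\begin{equation}\label{lin}
b_u(x)-u\cdot y=h_x(u)-h_x(v)-a\cdot u+\tfrac12h_x(v)|u-v|^2,
\end{equation}
and the right-hand side is $O(\varepsilon)$.
\end{proof}

\section{Geodesics and compactness}\label{geometry}

\subsection{Deviation from straight lines}
\begin{Theorem}\label{straight}
For every geodesic $\gamma$ of $M$ there is $v\in\Sp$ such that
$$
|\Phi(\gamma(t))-\Phi(\gamma(s))-(t-s)v|\le C\log(2+|t-s|)\quad\text{for all }s,t\in\R.
$$
\end{Theorem}

\begin{proof}
By Corollary~\ref{busemann}, $\gamma$ is a $v$-line. We may assume that $s=0$ and $t\ge1$. Put $x=\gamma(0)$ and $y=\gamma(t)$, and write $\Phi(y)-\Phi(x)=z+Dv$ with $z\perp v$. Then $D=t+O(1)$. The function
$$
u\mapsto b_u(y)-b_u(x)=u\cdot(z+Dv)+h_y(u)-h_x(u)
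$$
attains its maximum at $v$. Using \eqref{Z} at $x$ and at $y$ with $T=t$, we get
$$
\big(z+a(y,v,t)-a(x,v,t)\big)\cdot u\le C\big(t|u-v|^2+1/t\big).
$$
By Lemma~\ref{test}, the vector in parentheses on the left has length at most $C$. Hence $|z|\le C\log(2t)$.
\end{proof}

\subsection{Covering numbers}
We now use \eqref{dist} to embed $M$ in a space of functions, and count as in \cite{KT}.

\begin{Theorem}\label{compact}
For $R\ge1$ and $0<\varepsilon\le1$, every ball of radius $R$ in $M$ can be covered by at most $R^n\exp(C\varepsilon^{1-n})$ sets of diameter at most $\varepsilon$. Consequently, the class of all pointed complete connected Riemannian $n$-manifolds that contain an isometric copy of a $1$-net of $\R^n$ is precompact in the pointed Gromov--Hausdorff topology.
\end{Theorem}

\begin{proof}
We claim that, for any $\varepsilon>0$, a set $E\subset M$ of diameter at most $2\varepsilon$ is a union of $\exp(C\max\{1,\varepsilon^{1-n}\})$ sets of diameter at most $\varepsilon$.

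Let $x,y\in E$ and $f(u)=b_u(y)-b_u(x)$, so that $|f|\le2\varepsilon$. Put $\rho=c\min\{\varepsilon,1\}$, with a small $c$ to be fixed. By Theorem~\ref{zygmund}, on the cap $|u-v|\le\rho$ the function $f$ is within $C\rho$ of a linear function $u\cdot z$. This linear function is bounded by $C\varepsilon$ on the cap. Therefore $|v\cdot z|\le C\varepsilon$, and the component of $z$ orthogonal to $v$ is at most $C\varepsilon/\rho$. It follows that
$$
|f(u)-f(v)|\le Cc\varepsilon+C\rho\le\varepsilon/2\quad\text{for }|u-v|\le c\rho,
$$
once $c=c(n)$ is small.

Choose a $c\rho$-dense set $v_1,\dots,v_N$ in $\Sp$ with $N\le C\max\{1,\varepsilon^{1-n}\}$. The values of $b_{v_j}$ on $E$ lie in an interval of length $2\varepsilon$, which we cut into four equal parts. This divides $E$ into at most $4^N$ classes. If $x$ and $y$ are in the same class, then $|f(v_j)|\le\varepsilon/2$ for all $j$, so $|f|\le\varepsilon$ everywhere. By \eqref{dist}, $d(x,y)\le\varepsilon$. This proves the claim.

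By Lemma~\ref{net} and \eqref{iso}, a ball of radius $R$ is covered by $CR^n$ sets of diameter at most $C$. Apply the claim repeatedly, halving the diameter each time. The exponents form a geometric series with sum at most $C\varepsilon^{1-n}$. The last assertion is Gromov's criterion \cite{G}: a class of pointed spaces is precompact if these covering numbers are uniformly bounded for each $R$ and $\varepsilon$.
\end{proof}

As a consequence, the exponent in Bishop's volume bound improves from $\kappa$ to $\kappa^{(n-1)/n}$.

\begin{Corollary}\label{volume}
If $\Ric\ge-\kappa^2$ on $B(x,2)$, with $\kappa\ge1$, then
$$
\vol B(x,1)\le\exp\big(C\kappa^{(n-1)/n}\big).
$$
In particular, if the negative part of the Ricci curvature is $o(r^{2n/(n-1)})$ at distance $r$ from a fixed point, then $M$ has subexponential volume growth.
\end{Corollary}

\begin{proof}
Take $\varepsilon=\kappa^{-1/n}$. By Theorem~\ref{compact}, $B(x,1)$ is covered by $\exp(C\varepsilon^{1-n})$ balls of radius $\varepsilon$ with centers in $B(x,1)$. By Bishop's inequality each has volume at most $Ce^{C\kappa\varepsilon}$, and $\kappa\varepsilon=\varepsilon^{1-n}=\kappa^{(n-1)/n}$. For the second assertion, cover a ball of radius $r$ by $Cr^n$ unit balls.
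\end{proof}

\begin{Remark}
Theorem~\ref{compact} bounds the number of small balls, but not their volume. The proofs of flatness in \cite{BI1} and \cite{EK} need control of volume, which we do not have without a curvature assumption.
\end{Remark}

\section{Lattices}\label{lattices}

The error in \eqref{ch2} is governed mainly by the spacing of $X$ transversal to $v$. This spacing is small if we are allowed to move far along $v$.

\begin{Definition}\label{good}
A direction $v\in\Sp$ is {\em good} for $X$ if there are $A\ge1$ and $0<\sigma\le1$ such that, for every $L\ge1$, every segment of length $L$ parallel to $v$ passes within distance $AL^{-\sigma}$ of $X$.
\end{Definition}

\begin{Theorem}\label{label}
If $v$ is good for $X$, there is a continuous map $G:M\to\R^n$ such that $G|_X=\mathrm{Id}$, $G-\Phi$ is bounded, and
$$
G(\gamma(t))=G(\gamma(0))+tv
$$
for every $v$-line $\gamma$ and all $t$. In particular, the curves $\Phi\circ\gamma$ lie within a uniformly bounded distance of straight lines.
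\end{Theorem}

\begin{proof}
Constants $C'$ may depend on $n$, $A$ and $\sigma$, but not on the point $x\in M$. The parameter $T$ is taken larger than such a constant. We write $z^\perp$ for the projection of $z$ to $v^\perp$.

Put $L=\sqrt T$ and $\rho=AL^{-\sigma}\le1$. Let $\Sigma$ be a triangulation of the disk
$$
\{y\in v^\perp:\ |y|\le\Lambda\log T\}
$$
by simplices of diameter at most $\rho$, where $\Lambda=\Lambda(n)\ge1$ will be fixed below. For each vertex $a$, choose
$$
p_a=\Phi(x)-Tv+a+\ell_av+e_a\in X,\qquad|\ell_a|\le L/2,\quad|e_a|\le\rho.
$$
Then $d(p_a,x)=T+O(L)$, and Lemma~\ref{chain} applies with $T/2$ in place of $T$. In its notation,
\begin{equation}\label{diff}
p_i-p_{i+1}=\ell v+e,\qquad|\ell|\le L,\quad|e|\le3\rho.
\end{equation}

Theorem~\ref{straight}, applied to the line from $p_0$ to $x$, gives
$$
Tw_0^\perp=-y+O(\log T),\qquad|w_0-v|\le C\Lambda\,\frac{\log T}T.
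$$
Next let $r=d(p_i,x_{i+1})\ge T/4$ and $r'=d(p_{i+1},x_{i+1})$. The same theorem, applied to the two lines through $x_{i+1}$, gives
$$
r'w_{i+1}=(r+\ell)w_i+\ell(v-w_i)+O(\log r).
$$
If $|w_i-v|\le T^{-1/2}$, the middle term has length at most $1$, and we conclude that $|w_{i+1}-w_i|\le C(\log T)/T$. By induction,
\begin{equation}\label{near}
|w_i-v|\le C\Lambda\,\frac{\log T}T\quad\text{for all }i,\qquad TW(y)^\perp=-y+O(\log T).
\end{equation}
The constant in the last error term does not depend on $\Lambda$. Fix $\Lambda$ larger than this constant. Then $W^\perp$ points inward on the boundary of the disk, so it has a zero. At that point $W=v$.

By \eqref{diff} and \eqref{near}, each term of the sum in \eqref{ch2} is at most
$$
\tfrac12L|v-w_i|^2+3\rho|v-w_i|\le C'T^{-1-\sigma/3}.
$$
The direction $-v$ is also good. So Lemma~\ref{two} gives $a(T)\perp v$ with
\begin{equation}\label{Z1}
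|h_x(u)-h_x(v)-a(T)\cdot u|\le C'\big(T|u-v|^2+T^{-1-\sigma/3}\big).
\end{equation}
By Lemma~\ref{test}, $|a(T)-a(T')|\le C'T^{-\sigma/6}$ for $T\le T'\le2T$. Hence $a(T)$ has a limit $a_\infty$, with $|a(T)-a_\infty|\le C'T^{-\sigma/6}$. Applying \eqref{Z1} with one fixed $T$ and using $|h_x|\le C$, we see that $|a_\infty|\le C'$.

Define $G(x)=\Phi(x)+h_x(v)v+a_\infty$, so that $|G-\Phi|\le C'$. For $u$ near $v$, choose $T$ in \eqref{Z1} by $|u-v|=T^{-1-\sigma/6}$. As in \eqref{lin}, we obtain
\begin{equation}\label{C1}
|b_u(x)-u\cdot G(x)|\le C'|u-v|^{1+\beta},\qquad\beta=\frac\sigma{6+\sigma}.
\end{equation}
This estimate determines $G(x)$ uniquely, so $G(p)=p$ for $p\in X$. Since each $b_u$ is $1$-Lipschitz, it also gives
$$
|G(x)-G(x')|\le C'\big(d(x,x')/\varepsilon+\varepsilon^\beta\big)
$$
for all small $\varepsilon$. Thus $G$ is continuous.

Finally, let $\gamma$ be a $v$-line, $t>0$, and $z=G(\gamma(t))-G(\gamma(0))$. By \eqref{C1}, $v\cdot z=t$ and $u\cdot z\le t+C'|u-v|^{1+\beta}$ for $u$ near $v$. This forces $z^\perp=0$.
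\end{proof}

Combining this with Lemma~\ref{dioph}, we arrive at the following.

\begin{Corollary}\label{ae}
If $X$ is a lattice, the conclusion of Theorem~\ref{label} holds for almost every $v\in\Sp$.
\end{Corollary}

\appendix
\section{Two known facts about nets}\label{app}

\subsection{The net is dense in the manifold}
\begin{proof}[Proof of Lemma~\ref{net}]
Triangulate $\R^n$ by simplices of diameter at most $1$, and choose $p_a\in X$ within distance $1$ of each vertex $a$. We construct a continuous map $\Psi:\R^n\to M$ that sends each $k$-simplex into the closed ball $\bar B(p_a,6k)$, for each of its vertices $a$. Put $\Psi(a)=p_a$. By induction, the boundary of a $k$-simplex is mapped into $\bar B(p_a,6k-3)$ for a chosen vertex $a$. This ball is contractible because $\exp_{p_a}$ is a diffeomorphism, so we can extend $\Psi$ inside it. The other vertices give points within distance $3$ of $p_a$, which completes the step.

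The map $F=(b^+_{e_1},\dots,b^+_{e_n}):M\to\R^n$ is $\sqrt n$-Lipschitz and fixes $X$. Hence $F\circ\Psi$ is at bounded distance from the identity. Replace $\Psi$ and $F$ by smooth maps within distance $1$ of them. Then $\Psi$ and $F\circ\Psi$ are proper, and the latter has degree one.

Let $\omega$ be a compactly supported $n$-form on $\R^n$ with integral $1$. Let $\chi\in C_0^\infty(M)$ equal $1$ on the image under $\Psi$ of the support of $(F\circ\Psi)^*\omega$. Then
$$
1=\int_{\R^n}\Psi^*(\chi F^*\omega)=\deg\Psi\int_M\chi F^*\omega.
$$
So $\deg\Psi\ne0$ and $\Psi$ is onto. Its image lies within distance $6n+1$ of $X$.
\end{proof}

\subsection{Good directions of a lattice}
This is a crude form of the known estimates for the filling time of a linear flow on a torus, see \cite{D}.

\begin{Lemma}\label{dioph}
If $X$ is a lattice, almost every $v\in\Sp$ is good for $X$.
\end{Lemma}

\begin{proof}
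Here constants depend on $X$ and $v$. By the Borel--Cantelli lemma, almost every $v$ satisfies $|k\cdot v|\ge c|k|^{-n}$ for all nonzero $k$ in the dual lattice. For $0<r\le1$, periodize a rescaled bump function to obtain $\psi\ge0$ on $\R^n/X$ with mean $1$, supported within distance $r$ of the origin, and with $|\hat\psi(k)|\le C(1+r|k|)^{-2n-1}$. The average of $\psi$ over a segment of length $L$ parallel to $v$ differs from $1$ by at most
$$
\sum_{k\ne0}\frac{C|\hat\psi(k)|}{L|k\cdot v|}\le\frac{C}{Lr^{2n}}.
$$
This is less than $1$ for $r=AL^{-1/(2n)}$ with $A$ large, and then the segment meets the support of $\psi$. If $AL^{-1/(2n)}>1$, the condition in Definition~\ref{good} holds because $X$ is a $1$-net.
\end{proof}

\end{document}
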